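\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The range of the complex Monge-Amp\`ere operator]{The range of the complex Monge-Amp\`ere operator on Cegrell's class $\F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
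\subjclass[2020]{32W20, 32U05, 32U15, 32U20}
\keywords{Monge-Amp\`ere equations, Cegrell's classes, pluripolar sets}

\begin{abstract}
We characterize the finite measures on a bounded strictly pseudoconvex domain of $\C^n$ that are Monge-Amp\`ere measures of functions in Cegrell's class $\F$, with no restriction on their pluripolar part. The criterion compares capacities of order $n$ and $n-1$. We deduce that solvability depends only on a set carrying the pluripolar part: the range of the operator is governed by a $\sigma$-ideal of pluripolar sets. For instance, in $\C^2$ arc length is a Monge-Amp\`ere measure on a dense family of smooth closed curves, but on no real-analytic curve.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded strictly pseudoconvex domain $\Omega\subset\C^n$, $n\ge2$, with smooth boundary. We fix a smooth strictly plurisubharmonic (psh) defining function $\rho$ and put $\beta=dd^c\rho$, where $dd^c=\frac i\pi\partial\bar\partial$.

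Bedford and Taylor \cite{BT82} constructed the measure $(dd^cu)^n$ for locally bounded psh functions. Cegrell \cite{Ceg04} extended it to a class $\F(\Omega)$ of unbounded functions with zero boundary values and finite total mass. We ask for which finite positive measures $\mu$ the problem
\begin{equation}\label{MA}
(dd^cu)^n=\mu,\qquad u\in\F(\Omega),
\end{equation}
has a solution. Write $\mu=\mu_r+\mu_s$, where $\mu_r$ vanishes on pluripolar sets and $\mu_s$ is carried by one. If $\mu_s=0$, there is always a solution \cite{Ceg04}. Its weighted energy is described in \cite{Ceg98,Ben09,Sal23}, and Salouf \cite{Sal23} showed that the solvability theory persists for $(\omega+dd^c\cdot)^n$ with $\omega$ not closed.

Much less is known when $\mu_s\ne0$. Atomic measures were treated by Zeriahi \cite{Zer97} and Xing \cite{Xi99}. \AA hag, Cegrell, Czy\.z and Pham \cite{ACCH09} proved that a subsolution yields a solution. \AA hag, Cegrell and Pham \cite{ACH15} studied measures on submanifolds and excluded rotationally symmetric solutions for some of them. Comparison principles on pluripolar sets appear in \cite{ACLR,DP26}, and the example of Li and Xia \cite{LX26} shows that Lelong numbers do not detect $\mu_s$. The description of the range is listed as an open problem in \cite[\S2.2]{DGZ16}.

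Our first result gives such a description. We call $h\in\F(\Omega)$ \emph{extremal} if $h\ge-1$, $h\not\equiv0$ and $(dd^ch)^n$ is carried by $\{h=-1\}$. The relative extremal function of a non-pluripolar set $E\Subset\Omega$ is an example; its total mass is the capacity of $E$. Let $\Q$ be the set of psh functions $q\in C(\bar\Omega)$ with $0\le q\le1$, and put
\[
J(\mu,\nu)=\sup_{q\in\Q}\int q\,d(\mu-\nu).
\]

\begin{thmA}[Section \ref{ss:A}]
Let $\mu$ be a finite positive measure with $\mu_s\neq0$. Then \eqref{MA} has a solution if and only if there are extremal functions $h_j$ such that
\begin{itemize}
\item[(1)] the measures $\nu_j=c_j(dd^ch_j)^n$, normalized to have the mass of $\mu_s$, converge weakly to $\mu_s$, and $J(\mu_s,\nu_j)\to0$;
\item[(2)] for every $\delta>0$,
\[
\int_{\{h_j<-\delta\}}(dd^ch_j)^{n-1}\wedge\beta=o\Big(\int_\Omega(dd^ch_j)^n\Big).
\]
\end{itemize}
\end{thmA}

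Condition (2) holds for shrinking balls, while for thin tubes around a piece of hypersurface the two integrals are comparable. The $h_j$ need not be related to one another, and no multiple of them is assumed to approximate a solution.

The proof gives a second description, which involves sets only. Let $\mathcal I$ be the family of pluripolar Borel sets $E\subset\Omega$ such that \eqref{MA} is solvable for \emph{every} finite measure carried by $E$.

\begin{thmB}[Section \ref{ss:B}]
The family $\mathcal I$ is a $\sigma$-ideal, and \eqref{MA} has a solution if and only if $\mu_s$ is carried by a member of $\mathcal I$.
\end{thmB}

Thus a single solution for $\mu_s$ produces a set of full $\mu_s$-measure on which all measures are solvable, including those singular with respect to $\mu_s$. The subsolution theorem does not reach such measures. By the proof of \cite[Proposition 5.2]{Sal23}, the possible pluripolar parts of $(\omega+dd^c\cdot)^n$ on $\F(\Omega,\omega)$ do not depend on $\omega$. Theorems A and B therefore describe them too.

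We do not have a purely geometric description of $\mathcal I$, but the next result bounds it from both sides. A measure $\mu$ on a compact set $X$ is \emph{maximal} if it is the only positive measure $\mu'$ on $X$ with $\int q\,d\mu'\ge\int q\,d\mu$ for all smooth psh functions $q$ defined near $X$.

\begin{thmC}[Section \ref{ss:C}]
\begin{itemize}
\item[(i)] If $X\Subset\Omega$ is compact and complete pluripolar, then \eqref{MA} is solvable for every maximal measure on $X$. In particular $X\in\mathcal I$ if $X$ is also totally disconnected or contained in a smooth totally real submanifold.
\item[(ii)] If \eqref{MA} is solvable and $V$ is a smooth complex hypersurface in an open subset of $\Omega$, then $\one_V\mu$ is carried by a pluripolar subset of $V$.
\end{itemize}
\end{thmC}

Complete pluripolar curves are dense among smooth closed curves \cite{Edl04}, and they belong to $\mathcal I$. By (ii), arc length on a real-analytic arc in $\C^2$ is never a Monge-Amp\`ere measure.

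We outline the method. The solution is the limit of an almost decreasing sequence of smooth functions, and the difficulty is to keep their masses bounded. We measure the cost of a smooth function $\f$ through the linear equation $dd^cg\wedge(dd^c\f)^{n-1}=\mu$. Each step has three parts. First we make $\f$ very negative near $\mu$ while hardly changing $g$. Next we replace $\f$ by $D^{-1}\log|F|$, with $F:\Omega\to\C^{n-1}$ holomorphic, and fill the tube around the curve $\{F=0\}$ with $g$. The psh envelope of the result has essentially the Monge-Amp\`ere measure prescribed by the linear equation. Finally we bring the cost of the new function under control by optimizing the boundary values of an auxiliary Dirichlet problem.

The second part exploits the discontinuity of the Monge-Amp\`ere operator found by Cegrell and Lelong \cite{Ceg83,Lel83} (see also \cite{Qin26}), together with correctors from periodic homogenization \cite{BLP78}. Envelopes are used in the spirit of \cite{Sal23}. An iteration of truncated logarithms of increasing degree also underlies \cite{LX26}.

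Section \ref{s:pre} collects the tools. The three parts of the step occupy Sections \ref{s:sink}, \ref{s:curve} and \ref{s:sol}. The main theorems are deduced in Section \ref{s:range}.

Measures are finite and positive unless we say otherwise.

\section{Preliminaries}\label{s:pre}

We write $\MA(u)=(dd^cu)^n$, $T_u=(dd^cu)^{n-1}$, and $\|\cdot\|$ for total variation.

\subsection{The class $\F$}
The class $\mathcal E_0$ consists of the bounded psh functions with zero boundary values and finite mass, and $\F$ of their decreasing limits with bounded masses. The following facts hold in every bounded hyperconvex domain.

\begin{itemize}
\item[(C1)] \cite{Ceg04} Integration by parts is valid in $\F$, and $\MA$ is continuous along decreasing sequences. Each $u\in\F$ is a decreasing limit of continuous functions of $\mathcal E_0$. For $u_i\in\F$ and $w\le0$ psh,
\[
\int-w\,dd^cu_1\wedge\dots\wedge dd^cu_n\le\prod_i\Big(\int-w\MA(u_i)\Big)^{1/n},
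\]
and the left side decreases when the $u_i$ increase.
\item[(C2)] \cite{Ceg04,KH09} We have $(dd^c\max(u,v))^k=(dd^cu)^k$ on $\{u>v\}$. The pluripolar part of $\MA(u)$ is carried by $\{u=-\infty\}$. A measure vanishing on pluripolar sets is $\MA(u)$ for a unique $u\in\F$, and the comparison principle holds for such functions.
\item[(C3)] \cite[Theorem 4.14]{ACCH09} If $\mu\le\MA(v)$ with $v\in\F$, then $\mu=\MA(u)$ for some $u\in\F$.
\end{itemize}
Taking $w=q-1$ in (C1) gives
\begin{equation}\label{Jmono}
J(\MA(u),\MA(v))\le\|\MA(u)\|-\|\MA(v)\|\qquad\text{if }u\le v\text{ in }\F.
\end{equation}
We also use Demailly's inequality: for continuous quasi-psh $u,v$ and a closed positive current $T$ of bidimension $(1,1)$,
\begin{equation}\label{Dem}
dd^c\max(u,v)\wedge T\ge\one_{\{u\ge v\}}dd^cu\wedge T+\one_{\{u<v\}}dd^cv\wedge T.
\end{equation}

\subsection{Linear potentials}
Let $\Hc$ be the set of functions in $C^\infty(\bar\Omega)$ that are strictly psh on $\bar\Omega$ and vanish on $\partial\Omega$. For $\f\in\Hc$, the operator $L_\f g=dd^c(gT_\f)$ is symmetric and uniformly elliptic. The Green potential $G_\f\sigma\le0$ of a measure $\sigma$ is the $L^1$ function satisfying
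\[
\int(G_\f\sigma)\,L_\f\xi=\int\xi\,d\sigma\qquad(\xi\in C^\infty(\bar\Omega),\ \xi|_{\partial\Omega}=0).
\]
It depends continuously, in $L^1$, on $\f\in C^\infty(\bar\Omega)$ and on $\sigma$ for the weak topology. The choice $\xi=\rho$ gives
\begin{equation}\label{rho}
\int|G_\f\sigma|\,T_\f\wedge\beta=\int|\rho|\,d\sigma .
\end{equation}
The \emph{cost} of $\f$ relative to $\mu$ is
\[
m_\mu(\f)=\inf\{\|\mu+\sigma\|:\ \sigma\ge0,\ G_\f(\mu+\sigma)\le\f\}.
\]
It is finite because $G_\f\MA(\f)=\f$. Testing with $\xi=e^{j\rho}-1$ and letting $j\to\infty$ yields
\begin{equation}\label{cost}
\|\MA(\f)\|\le m_\mu(\f).
\end{equation}

\subsection{Envelopes and smoothing}
For $c\in C(\bar\Omega)$, let $P(c)$ be the supremum of the psh functions $q\in C(\bar\Omega)$ with $q\le c$. The functional $c\mapsto\int P(c)\,d\mu$ is superlinear. By the Hahn-Banach theorem, as in Edwards' duality \cite{Edw66}, there is for each $c$ a measure $\nu$ on $\bar\Omega$ such that
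\begin{equation}\label{HB}
\int c\,d\nu=\int P(c)\,d\mu,\qquad\int q\,d\nu\ge\int q\,d\mu\ \text{ for all psh }q\in C(\bar\Omega).
\end{equation}

\begin{lemma}\label{smooth}
Let $v\le\eta$ be a continuous psh function on $\Omega$, with $\eta>0$ and $\{v\le-\eta\}$ compact. Let $\zeta\in C_c^\infty(\{v<-\eta\})$ take values in $[0,1]$ and equal $1$ on $\{v\le-2\eta\}$. There are $u_i\in\Hc$ with $|u_i-v|\le3\eta$ such that, for every $\xi\in C^\infty(\bar\Omega)$,
\[
\sup_{q\in\Q}\Big|\int\xi q\,\big(\MA(u_i)-\zeta\MA(v)\big)\Big|\to0.
\]
\end{lemma}

\begin{proof}
Richberg's theorem gives smooth psh functions $v_i\to v$ uniformly. By \cite{CKNS85} we can solve $\MA(u_i)=\zeta\MA(v_i)+\beta^n/i$ in $\Hc$. Comparison on $\Omega$ gives $u_i\ge v-\eta-o(1)$, and comparison on $\{v<-2\eta\}$ gives $u_i\le v+2\eta+o(1)$. Integration by parts and the Chern-Levine-Nirenberg inequalities bound $\int\xi\zeta q(\MA(v_i)-\MA(v))$ by $C\|v_i-v\|_\infty$, uniformly in $q$.
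\end{proof}

\section{Sinkable measures}\label{s:sink}

Here we introduce the condition under which our construction works. It is linear in $\mu$ and involves only linear equations and envelopes.

A \emph{well of depth $A$} is a triple $W=(\psi,f,\zeta)$ with the following properties. The functions $\psi,f\in C^\infty(\bar\Omega)$ are psh, $\psi=0$ on $\partial\Omega$, and $f\le\min(\psi,-A)$. The function $\zeta:\bar\Omega\to[0,1]$ is continuous and equals $1$ outside a compact subset of the interior of $\{f=\psi\}$. The \emph{mass} of $W$ is $\|\MA(\psi)\|$. For $\f\in\Hc$ put
\[
\Theta=-G_{\f+\psi}\big((T_{\f+\psi}-T_\f)\wedge\beta\big),\qquad\kappa_{\f,W}=P(\rho+\Theta+\zeta)-\rho .
\]
The maximum principle gives $0\le\Theta\le-\rho$, so $0\le\kappa_{\f,W}\le1+\|\rho\|_\infty$. By symmetry,
\begin{equation}\label{Theta}
\int\Theta\,d\nu=\int|G_{\f+\psi}\nu|\,(T_{\f+\psi}-T_\f)\wedge\beta .
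\end{equation}
Fix a countable set $\mathcal D\subset\Hc$, dense for the $C^\infty(\bar\Omega)$ topology.

\begin{definition}
A measure $\mu$ is \emph{sinkable} if, for every $\f\in\mathcal D$ and every integer $A\ge1$, there are wells $W_j$ of depth $A$ whose masses tend to $0$ and such that $\int\kappa_{\f,W_j}\,d\mu\to0$.
\end{definition}

\begin{theorem}\label{main}
If $\mu$ is sinkable, then \eqref{MA} has a solution.
\end{theorem}

The proof is completed in Section \ref{s:sol}. We call $(\f,f,g,\nu,M)$ a \emph{configuration} if
\begin{itemize}
\item $\f\in\Hc$, $M\ge1$, and $f\in C^\infty(\bar\Omega)$ is psh with $f\le\min(\f,-3M)$;
\item $g\in C^\infty(\bar\Omega)$ vanishes on $\partial\Omega$, and $g<\f$ in $\Omega$;
\item $\nu$ is a measure carried by $\{f=\f\}$, and $L_\f g\ge\nu$.
\end{itemize}

\begin{lemma}\label{deep}
Let $\mu$ be sinkable, $\f\in\Hc$ and $\e>0$, and let $\xi_1,\dots,\xi_p\ge0$ be test functions. There is a configuration $(\f',f,g,\nu,M)$ with $M\ge\|\f\|_\infty$, $\f'\le\f+\e$, and
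\[
\|L_{\f'}g\|\le m_\mu(\f)+\e,\quad J(\mu,\nu)\le\e,\quad\int\xi_i\,L_{\f'}\max(g,-M)\ge\int\xi_i\,d\mu-\e .
\]
\end{lemma}

\begin{proof}
Let $\e'>0$ be small. Choose $\sigma$ with $G_\f(\mu+\sigma)<\f$ and $\|\mu+\sigma\|<m_\mu(\f)+\e'$. We perturb $\f$ and $\sigma$ slightly, keeping the bound on the mass, so that $\f\in\mathcal D$ and $\sigma$ has a smooth positive density on $\bar\Omega$. By continuity of the Green potential we can arrange that $g_\infty=G_\f(\mu+\sigma)$ satisfies, for some $\eta>0$,
\[
\MA(\f)(\{g_\infty\ge\f-\eta\})<\e'.
\]
Fix an integer $M\ge\|\f\|_\infty+1$ with $\int(-M-g_\infty)_+T_\f\wedge\beta<\e'$.

Take wells $(\psi_j,f_j,\zeta_j)$ of depth $3M$ as in the definition, and put $\f_j=\f+\psi_j$ and $R_j=T_{\f_j}-T_\f\ge0$. By (C1), $\psi_j\to0$ in $L^1$, $\int R_j\wedge\beta\to0$ and $\|\MA(\f_j)-\MA(\f)\|\to0$.

Apply \eqref{HB} to $c=\rho+\Theta_j+\zeta_j$. The resulting measures $\nu_j'$ satisfy
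\[
\int\rho\,d(\nu_j'-\mu)\to0,\qquad\int(\Theta_j+\zeta_j)\,d\nu_j'\to0.
\]
Since $C\rho\pm\xi$ is psh for smooth $\xi$ and large $C$, we get $\nu_j'\to\mu$ weakly on $\bar\Omega$. Let $\nu_j$ be a fine radial mollification of $(1-\zeta_j)\nu_j'$. It is smooth and supported in $\{f_j=\psi_j\}$, and
\[
\nu_j\to\mu,\qquad J(\mu,\nu_j)\to0,\qquad\int\Theta_j\,d\nu_j\to0 .
\]
Also $\int\Theta_j\,d\sigma\to0$, because $\int d\Theta_j\wedge d^c\Theta_j\wedge T_{\f_j}=\int\Theta_jR_j\wedge\beta\to0$.

Put $g_j=G_{\f_j}(\nu_j+\sigma)$. By \eqref{Theta},
\begin{equation}\label{small}
\int|g_j|\,R_j\wedge\beta\to0 .
\end{equation}
Since $T_{\f_j}\ge T_\f$, the Dirichlet integral of $\max(g_j,-N)$ is $O(N)$, uniformly in $j$. By the Sobolev and Rellich theorems, $(g_j)$ is relatively compact in $L^1$. Using \eqref{small} we pass to the limit in the equation and find $g_j\to g_\infty$ in $L^1$.

Let $\theta:\mathbb R\to[0,1]$ be smooth and non-decreasing, with $\theta(-1)=0$ and $\theta(0)=1$. For large $j$, solve the monotone semilinear problem
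\[
L_{\f_j}g=\nu_j+\sigma+\theta\Big(\frac{g-\f_j}\eta\Big)\MA(\f_j),\qquad g|_{\partial\Omega}=0 .
\]
The maximum principle gives $g\le g_j$, and $g<\f_j$ in $\Omega$. Hence the last term has mass at most $\MA(\f_j)(\{g_j>\f_j-\eta\})$, which is less than $\e'$ for large $j$. Thus $(\f_j,\f+f_j,g,\nu_j,M)$ is a configuration with $\|L_{\f_j}g\|\le m_\mu(\f)+3\e'$. By \eqref{rho} and \eqref{small},
\[
\int(-M-g)_+T_{\f_j}\wedge\beta\le(2+\|\rho\|_\infty)\e'.
\]
Integrating by parts, we obtain $\int\xi_iL_{\f_j}\max(g,-M)\ge\int\xi_i\,d\nu_j-C\e'$, with $C$ depending only on $\rho$ and $\xi_i$.
\end{proof}

\section{Concentration along holomorphic curves}\label{s:curve}

The purpose of this section is to turn a solution of the linear equation into an approximate solution of the Monge-Amp\`ere equation.

\begin{prop}\label{conc}
For every configuration $(\f,f,g,\nu,M)$ there are $u_k\in\Hc$ such that
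\begin{itemize}
\item[(a)] $u_k\le\f+o(1)$ uniformly, and $\|\MA(u_k)\|\le\|L_\f g\|+o(1)$;
\item[(b)] $J\big(\nu,\one_{\{u_k<-2M\}}\MA(u_k)\big)\to0$;
\item[(c)] $\MA(\max(u_k,-M))\to L_\f\max(g,-M)$ weakly in $\Omega$.
\end{itemize}
\end{prop}

\subsection{A local convergence lemma}

\begin{lemma}\label{tube}
Let $\vartheta$ be a holomorphic map from an open subset of $\C^n$ to $\C^{n-1}$ that is a submersion along $Y=\vartheta^{-1}(0)$. Let $\vartheta_k\to\vartheta$ be holomorphic, and let $V_k$ be locally bounded psh functions with
\[
\log|\vartheta_k|\le V_k\le\max(\log|\vartheta_k|,-N_k),\qquad N_k\to\infty .
\]
Then $(dd^cV_k)^j\to(dd^c\log|\vartheta|)^j$ for $j\le n-1$. The limit is $[Y]$ for $j=n-1$, and has no mass on $Y$ for $j\le n-2$.
\end{lemma}

\begin{proof}
The convergence is clear off $Y$. Near a point of $Y$, let $\lambda:\C^n\to\C^{n-j}$ be linear, with first component a coordinate on $Y$. Cutting off $\xi(\lambda)(dd^c|\lambda|^2)^{n-j}$ away from $Y$, for $\xi\geq 0$ with small support, gives a test form that is closed near $Y$. By Stokes' theorem, its pairing with $(dd^cV_k)^j$ is unchanged if we replace $V_k$ by $\max(\log|\vartheta_k|,-N)$, with $N$ large and fixed. These pairings therefore converge to the expected values. Varying $\lambda$, we see that the masses are locally bounded. Any limit differs from $(dd^c\log|\vartheta|)^j$ by a closed current of order zero supported on $Y$. By the support theorems \cite[Ch.~III, \S2]{Dem}, this difference is zero if $j\le n-2$ and locally a multiple of $[Y]$ if $j=n-1$. The same pairings show that the multiple is zero.
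\end{proof}

\subsection{Construction of the curves}
Fix a configuration and $0<\eta<1/20$. Put $b=C_0\f+\eta$, where $C_0>1$ is so large that $b<\min(f,g)$ on $\{g\le-\eta\}$. The open set $U=\{b<\f\}$ is relatively compact in $\Omega$. It contains the compact sets $\{g\ge b\}$ and $Z=\{f=\f\}$.

We consider pairs $(\phi,\hat g)$ of the following kind. First, $\phi=D^{-1}\log|F|<\f$ on $\bar\Omega$, where $F$ is a holomorphic map to $\C^{n-1}$. Second, $\hat g$ is smooth, $\hat g<\f$ in $\Omega$, and $\hat g=g$ near $Z$ and outside $U$. To such a pair we associate
\[
\bar g=\max(\hat g,f,b),\qquad v=P(\max(\phi,\bar g)).
\]
Then $v$ is continuous and psh, and $\max(\phi,f,b)\le v\le\max(\f,b)$. In particular $v=b$ outside $U$ and $v=f$ near $Z$. The Hessian of $\f-f$ vanishes almost everywhere on $Z$, so
\begin{equation}\label{Z}
\one_Z(dd^cv)^j=\one_Z(dd^c\f)^j .
\end{equation}

\begin{lemma}\label{curves}
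There are such pairs $(\phi_k,\hat g_k)$, with $\hat g_k\to g$ uniformly, for which $T_{v_k}\to T_\f$ weakly in $U$, and the negative part of $dd^c\hat g_k\wedge T_{v_k}$ tends to $0$ in mass on compact subsets of $U$.
\end{lemma}

\begin{proof}
Fix $\theta>0$. The constants $C$ below do not depend on $\theta$.

\emph{Step 1: freezing the coefficients.} Choose a compact set $K\subset U\setminus Z$ with $|U\setminus(Z\cup K)|<\theta$, and $0<\tau<\theta$ such that $\max(g,f,b)\le\f-4\tau$ near $K$. Cover $K$ by cubes $Q$, with centres $z_Q$, from a grid of small mesh $\ell<\theta$. Let $Q'\Subset Q''\Subset Q$ be concentric cubes, in ratios depending only on $\theta$, with $|Q'|\ge(1-\theta)|Q|$.

In the second-order Taylor polynomial of $\f-\frac32\tau$ at $z_Q$, replace the Hermitian part by a form $H_Q$ with rational entries, at distance at most $\ell$ from it. This gives
\[
p_Q=\operatorname{Re}\pi_Q+H_Q(z-z_Q),
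\]
with $\pi_Q$ holomorphic. For small $\ell$, patching with cut-off functions produces a smooth strictly psh function $\tilde\f$ near $\bar\Omega$ such that
\[
\f-2\tau\le\tilde\f\le\f-\tau,\qquad\tilde\f=p_Q\ \text{on }\bar Q',\qquad\tilde\f>p_Q\ \text{on }Q''\setminus\bar Q'.
\]

\emph{Step 2: periodic models.} Since $H_Q$ is rational, $dd^cH_Q$ is the curvature of a very ample line bundle on some torus $\C^n/\Lambda$. By the theorems of Bertini and Lefschetz, $n-1$ general sections meet transversally along a connected curve $Y$. They define an entire map $\vartheta_Q:\C^n\to\C^{n-1}$ such that $\log|\vartheta_Q|-H_Q$ is periodic. The current $(dd^c\log|\vartheta_Q|)^j$ has mean value $(dd^cH_Q)^j$ for $j\le n-1$.

Let $\gamma$ be the constant form $dd^cg(z_Q)$, and define $a$ by $\gamma\wedge T_{H_Q}=a\MA(H_Q)$. Since $L_\f g\ge0$, we have $a\ge-C\theta$. Moreover $\int_Y(\gamma-a\,dd^cH_Q)=0$. As $Y$ is connected, there is a smooth periodic function $\Psi_Q$ with
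\[
(\gamma+dd^c\Psi_Q)|_Y=a\,dd^cH_Q|_Y .
\]
Take a continuous periodic form $B_0\ge0$ that is positive off $Y$ and has kernel $TY$ along $Y$. By compactness, the form $B=C\theta\,dd^cH_Q+NB_0$ satisfies, for large $N$,
\begin{equation}\label{B}
\gamma+dd^c\Psi_Q+B\ge0,\qquad B|_Y=C\theta\,dd^cH_Q|_Y .
\end{equation}

\emph{Step 3: globalization.} For large $D$, multiply $e^{D\pi_Q}\vartheta_Q(\sqrt D(z-z_Q))$ by a cut-off function supported in $Q''$ and equal to $1$ near $\bar Q'$, and sum over $Q$. The $\bar\partial$ of the sum is $O(e^{D(\tilde\f-c)})$ for some $c>0$. H\"ormander's theorem with weight $2D\tilde\f$ and the mean value inequality give a holomorphic map $F$ near $\bar\Omega$ with $\phi=D^{-1}\log|F|\le\tilde\f+o(1)$ and
\[
F=e^{D\pi_Q}\vartheta_Q(\sqrt D(z-z_Q))+o(e^{Dp_Q})
\]
locally uniformly on $Q'$. Choose $\zeta_Q\in C_c^\infty(Q')$ with values in $[0,1]$ and $\int\zeta_Q\ge(1-2\theta)|Q|$. Put
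\[
\Psi_{Q,D}=D^{-1}\Psi_Q(\sqrt D(z-z_Q)),\qquad\hat g=g+\sum\zeta_Q\Psi_{Q,D},\qquad\Xi=\one_Z+\sum\zeta_Q .
\]
Then $(\phi,\hat g)$ is a pair of the required kind for large $D$, and $\int_U(1-\Xi)\le C\theta$.

\emph{Step 4: the limit $D\to\infty$.} On $Q$ we have $\phi\le v\le\max(\phi,\tilde\f-\tau)$. Dilate by $\sqrt D$ and multiply $v$ by $D$. Up to pluriharmonic terms, we are then in the situation of Lemma \ref{tube} on every period cell meeting $\supp\zeta_Q$, uniformly in the cell. Summing over the cells gives
\begin{align}
&\zeta_Q(dd^cv)^j\to\zeta_Q(dd^cH_Q)^j&&(j\le n-1),\label{a}\\
&\limsup\int\zeta_Q(\f-v)(dd^cv)^j\wedge\beta^{n-j}\le C\theta|Q|&&(j\le n-2),\label{b}\\
&\limsup\big\|\big(\zeta_Q\,dd^c(g+\Psi_{Q,D})\wedge T_v\big)_-\big\|\le C\theta|Q|.\label{c}
\end{align}
For \eqref{b}, note that $0\le\f-v\le C$, that $\f-v\le2\tau+O(1/D)$ outside any fixed neighbourhood of $Y$ in the torus, and that the limit current has no mass on $Y$. For \eqref{c}, use \eqref{B} and $|dd^cg-\gamma|\le C\theta$ on $Q$.

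\emph{Step 5: the remaining set.} Take $\theta_k\to0$ and then $D_k$ large enough. By \eqref{Z}, \eqref{a} and \eqref{b}, we have on $U$
\[
\Xi_k(dd^cv_k)^j\to(dd^c\f)^j\ \ (j\le n-1),\qquad\Xi_k(\f-v_k)(dd^cv_k)^j\to0\ \ (j\le n-2).
\]
We claim that $(dd^cv_k)^j\to(dd^c\f)^j$ on $U$ for $j\le n-1$. This is trivial for $j=0$. If it holds for $j$, then $(1-\Xi_k)(dd^cv_k)^j\to0$. When $j\le n-2$, it follows that $(\f-v_k)(dd^cv_k)^j\to0$, so $v_k(dd^cv_k)^j\to\f(dd^c\f)^j$. Applying $dd^c$ proves the claim for $j+1$.

In particular $(1-\Xi_k)T_{v_k}\to0$. On $Z$ we have $dd^c\hat g_k\wedge T_{v_k}=L_\f g\ge0$, and on $Q$
\[
dd^c\hat g=(1-\zeta_Q)dd^cg+\zeta_Q\,dd^c(g+\Psi_{Q,D})+o(1)\qquad(D\to\infty).
\]
Elsewhere $\hat g=g$. Together with \eqref{c}, this proves the assertion on the negative part.
\end{proof}

\subsection{Proof of Proposition \ref{conc}}
Write $T_k=T_{v_k}$ and $N_k=dd^c\bar g_k\wedge T_k$. On the open set $\{\phi_k>\bar g_k\}$ we have $v_k=\phi_k$. There $T_k=0$, because $F$ has only $n-1$ components. Hence
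\[
v_k\le\bar g_k\quad\text{on }\supp T_k .
\]
The Monge-Amp\`ere measure of an envelope is carried by the contact set \cite{BT82}, so $\MA(v_k)$ is carried by $\{v_k=\bar g_k\}$. Since $dd^c\max(v_k,\bar g_k)\wedge T_k=N_k$, inequality \eqref{Dem} gives $\MA(v_k)\le(N_k)_+$. It also gives
\[
(N_k)_-\le\one_{\{\hat g_k\ge b\}}(dd^c\hat g_k\wedge T_k)_-,
\]
and the mass of the right side tends to $0$ by Lemma \ref{curves}. Finally $\int\MA(v_k)=\int N_k$, because $v_k=\bar g_k=b$ near $\partial\Omega$. Therefore
\begin{equation}\label{TV}
\|\MA(v_k)-N_k\|\to0,\qquad\int(\bar g_k-v_k)T_k\wedge\beta=\int\rho\,(N_k-\MA(v_k))\to0 .
\end{equation}
We draw three consequences.

First, $\MA(v_k)\to L_\f\max(g,f)$ weakly on $\{g<-\eta\}$. Since $v_k=\bar g_k\ge g-o(1)$ almost everywhere for $\MA(v_k)$, Stokes' theorem gives
\begin{equation}\label{mass}
\limsup\MA(v_k)(\{v_k<-2\eta\})\le\int_{\{g<-\eta\}}L_\f\max(g,f)\le\|L_\f g\|.
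\end{equation}

Second, the function $(f-\hat g_k)_+$ is supported in the compact set $S_k=\{\hat g_k\le f\}$, which contains $Z$, and it equals $\bar g_k-\hat g_k$ near $S_k$. For $q\in\Q$,
\[
0\le\int(f-\hat g_k)_+\,dd^cq\wedge T_k=\int_{S_k}q\,(N_k-dd^c\hat g_k\wedge T_k).
\]
By \eqref{Z} and Lemma \ref{curves}, $\int_{S_k}q\,dd^c\hat g_k\wedge T_k\ge\int q\,d\nu-o(1)$ uniformly in $q$. On $S_k\cap\supp T_k$ we have $v_k\le f\le-3M$. So \eqref{TV} yields
\begin{equation}\label{jen}
J\big(\nu,\one_{\{v_k\le-3M\}}\MA(v_k)\big)\to0 .
\end{equation}

Third, put $w_k=\max(v_k,-M)$. Since $dd^cw_k=0$ wherever $w_k\ne v_k$, we have $\MA(w_k)=dd^cw_k\wedge T_k$. For a test function $\xi$ supported in $\{g<-\eta\}$, \eqref{TV} gives
\begin{equation}\label{trunc}
\int\xi\MA(w_k)=\int w_k\,dd^c\xi\wedge T_k\to\int\xi\,L_\f\max(g,-M).
\end{equation}

Now apply Lemma \ref{smooth} to $v_k$, for large $k$, with $2\eta$ in place of $\eta$. We get $u\in\Hc$ with $|u-v_k|\le6\eta$. Property (a) holds up to $O(\eta)$ by \eqref{mass} and $v_k\le\f+\eta$. Property (b) follows from \eqref{jen}, using in Lemma \ref{smooth} a cut-off function supported in $\{v_k<-5M/2\}$ and equal to $1$ on $\{v_k\le-3M\}$. Replacing $w_k$ by $\max(u,-M)$ changes \eqref{trunc} by at most $C(\xi,M)\eta$. Letting $\eta\to0$ along a diagonal sequence finishes the proof. \qed

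\section{Solution of the Dirichlet problem}\label{s:sol}

\subsection{Recovering the cost}
Proposition \ref{conc} compares $\mu$ with $\MA(u_k)$ only against psh functions. We now convert this into a bound on the cost. We use the following case of Savin's small perturbation theorem \cite{Sav07}: if $u$ is smooth and strictly psh, and smooth psh functions $w_k$ with $\MA(w_k)=\MA(u)$ converge uniformly to $u$, then $w_k\to u$ in $C^{2,\alpha}_{\rm loc}$.

\begin{prop}\label{real}
Let $u\in\Hc$, $M\ge1$ and $0<\e<\|\mu\|$. Assume that
\[
J\big(\mu,\one_{\{u<-2M\}}\MA(u)\big)\le\e.
\]
Then $\max(u,-M)$ is a uniform limit of functions $\f\in\Hc$ with $m_\mu(\f)\le\|\MA(u)\|+18\e$.
\end{prop}

\begin{proof}
Let $\mu'$ be the restriction of $\mu$ to $\{u\le-3M/2\}$. Testing with $(1+u/2M)_+$ gives $\|\mu-\mu'\|\le4\e$.

Choose $-5M/4<t_0<t_1<t<-M$, where $t$ is a regular value of $u$ close to $-M$. Put $\Omega'=\{u<t\}$ and $\Sigma=\{t_1<u<t\}$, and let $\nu'$ be the measure $d^cu\wedge T_u$ on $\partial\Omega'$. Let $w_0=\chi(u)$, where $\chi$ is smooth and convex, constant on $(-\infty,t_0]$, with $\chi'>0$ on $(t_0,\infty)$ and $\chi(s)=s$ for $s\ge t_1$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $\{u\le t_0\}$ and to $0$ on $\{u\ge t_1\}$.

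For $\delta>0$ and $0\le\xi\in C^\infty(\partial\Omega')$, the problem
\[
\MA(w)=\MA(w_0)+\delta\zeta\beta^n\ \text{in }\Omega',\qquad w=t+\xi\ \text{on }\partial\Omega',
\]
has a smooth strictly psh solution $w=w_\xi$ on $\bar\Omega'$ \cite{CKNS85}. By comparison,
\begin{equation}\label{unif}
\delta^{1/n}\rho\le w_\xi-w_0\le\|\xi\|_\infty .
\end{equation}

\emph{Step 1: an upper bound.} Put $q=w_\xi-w_0+\delta^{1/n}\|\rho\|_\infty\ge0$ and $S=\sup q$. This function is psh on $\{u<t_0\}$, and $dd^cq\wedge T_{w_0}\ge0$ by the arithmetic-geometric mean inequality. For a regular value $s\in(t_0,t)$, Stokes' theorem gives
\[
\chi'(s)^{n-1}\int_{\{u<s\}}dd^cq\wedge T_u=\int_{\{u<s\}}dd^cq\wedge T_{w_0}\ge0 .
\]
So $\int_{\{u<s\}}dd^cq\wedge T_u\ge0$ for almost every $s<t$. The Lelong-Jensen formula then yields $\int_{\Omega'}q\MA(u)\le\int q\,d\nu'$.

Define a psh function on $\bar\Omega$ by $\max(q,8S(u/M+3/2))$ on $\{u<-5M/4\}$ and by $8S(u/M+3/2)$ elsewhere. It takes values in $[0,12S]$ and equals $q$ on $\{u\le-3M/2\}$. Applying the hypothesis to it, we obtain
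\begin{equation}\label{upper}
\int(w_\xi-w_0)\,d\mu'\le\int\xi\,d\nu'+12\e\|\xi\|_\infty+C\delta^{1/n},
\end{equation}
with $C$ independent of $\xi$ and $\delta$.

\emph{Step 2: optimization.} Take a smooth partition of unity $(\xi_i)_{i\le N}$ on $\partial\Omega'$ with supports of diameter less than $\delta$, and put $\xi_x=\sum x_i\xi_i$. Consider
\[
\Phi(x)=\int(w_{\xi_x}-w_0)\,d\mu'-\int\xi_x\,d\nu'-13\e|x|_\infty,\qquad x\in[0,\infty)^N .
\]
By \eqref{unif} and \eqref{upper}, $\Phi$ attains its maximum at a point with $|x|_\infty\le C\delta^{1/n}/\e$. Let $w$ be the corresponding solution, and let $\omega$ be the measure on $\partial\Omega'$ obtained by sweeping out $\mu'$ with the operator $L_w$. By the implicit function theorem, the derivative of $w_{\xi_x}$ in the direction $y$ is the $L_w$-harmonic extension of $\xi_y$. Maximality therefore gives
\[
\int\xi_y\,d(\omega-\nu')\le13\e\qquad(y\in[0,1]^N).
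\]
Let $\delta=\delta_k\to0$. The solutions $w_k$ converge uniformly to $w_0$, and along a subsequence $\omega_k\to\omega_\infty$ weakly, with
\begin{equation}\label{omega}
\|(\omega_\infty-\nu')_+\|\le13\e .
\end{equation}

\emph{Step 3: gluing.} By Savin's theorem, $w_k\to u$ in $C^{2,\alpha}_{\rm loc}(\Sigma)$. Let $g_k\le0$ be the Green potential of $\mu'$ for $L_{w_k}$ on $\Omega'$, so that
\[
\int_{\Omega'}g_k\,dd^c\xi\wedge T_{w_k}=\int\xi\,d(\mu'-\omega_k)\qquad(\xi\in C^\infty(\bar\Omega')).
\]
Testing with $\rho$ bounds the mass of $|g_k|T_{w_k}$. Testing with $\max(u,t-r)$ shows that its mass on $\{u>t-r\}$ is $O(r)$, uniformly in $k$. By the Harnack and Schauder estimates, a subsequence of $(g_k)$ converges in $C^2_{\rm loc}(\Sigma)$ to some $g_\infty\le0$. Extended by zero outside $\Omega'$, this function is integrable and satisfies $L_ug_\infty=-\omega_\infty$ on $\{u>t_1\}$.

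Let $\zeta_0\in C_c^\infty(\Omega')$ take values in $[0,1]$ and equal $1$ near $\{u\le t_1\}$. Put
\[
\hat w=\zeta_0w_k+(1-\zeta_0)u,\qquad\gamma=\zeta_0g_k+(1-\zeta_0)g_\infty\le0 .
\]
For large $k$ we have $\hat w\in\Hc$ and $L_{\hat w}\gamma=\mu'-\omega_\infty+e$ with $\|e\|\le\e$. The function $\gamma$ is supported in $\bar\Omega'$.

\emph{Step 4: conclusion.} Let $\chi_1$ be smooth and convex, with $\chi_1'=\tau>0$ on $(-\infty,(t-M)/2]$ and $\chi_1(s)=s$ for $s\ge-M$. Then $\f=\chi_1(\hat w)\in\Hc$ is uniformly close to $\max(u,-M)$ when $t$ is close to $-M$ and $\tau$ is small. Near $\bar\Omega'$ we have $L_\f=\tau^{n-1}L_{\hat w}$.

Define a continuous function $\Gamma$ by $\Gamma(0)=0$, $\Gamma'=(\chi_1')^{1-n}$ on $(t,0)$ and $\Gamma'=0$ on $(-\infty,t)$. Outside $\Omega'$ we have $d^cu\wedge T_\f=\chi_1'(u)^{n-1}d^cu\wedge T_u$, so
\[
L_\f\Gamma(u)=\nu'+\one_{\{u>t\}}\MA(u).
\]
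Moreover $\Gamma(u)\le\f$. Outside $\Omega'$ this holds because $\Gamma'\ge1\ge\chi_1'$, and inside because $\Gamma(t)\to-\infty$ as $\tau\to0$.

The function $g=\Gamma(u)+\tau^{1-n}\gamma$ thus satisfies $g\le\f$, and $g=\f=u$ near $\partial\Omega$. We have $L_\f g=\mu'+\lambda$, where the signed measure $\lambda$ has $\|\lambda_-\|\le14\e$ by \eqref{omega}. Hence
\[
G_\f(\mu+\lambda_+)=g+G_\f(\lambda_-+\mu-\mu')\le\f,\qquad\|\mu+\lambda_+\|\le\|\MA(u)\|+18\e .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may assume $\mu\ne0$. Let $(\xi_i)$ be a sequence of non-negative test functions, dense among all such functions. Start with $\f_0=\rho$. Given $\f_k\in\Hc$, apply successively Lemma \ref{deep}, Proposition \ref{conc} and Proposition \ref{real}. Since $J$ satisfies the triangle inequality and $M\ge\|\f_k\|_\infty$, we obtain $\f_{k+1}\in\Hc$ such that
\begin{gather*}
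\f_{k+1}\le\f_k+2^{-k},\qquad m_\mu(\f_{k+1})\le m_\mu(\f_k)+2^{-k},\\
\int\xi_i\MA(\f_{k+1})\ge\int\xi_i\,d\mu-2^{-k}\qquad(i\le k).
\end{gather*}
By \eqref{cost}, the masses of the $\f_k$ are bounded. The functions $\f_k+2^{1-k}$ therefore decrease to a psh function $u$. The functions $(\sup_{j\ge k}\f_j)^*\in\mathcal E_0$ also decrease to $u$ and have bounded masses, so $u\in\F$. By continuity $\MA(u)\ge\mu$, and (C3) gives a solution. \qed

\section{The range of the operator}\label{s:range}

\subsection{The capacity criterion}\label{ss:A}

\begin{prop}\label{crit}
Let $\mu\neq0$ be carried by a pluripolar set. If $\mu$ satisfies conditions {\rm(1)} and {\rm(2)} of Theorem A, then it is sinkable.
\end{prop}

\begin{proof}
We have $\nu_j\le c_j\operatorname{Cap}$. Since the limit $\mu$ is carried by a pluripolar set, $c_j\to\infty$, that is, $\|\MA(h_j)\|\to0$.

We first smooth the data. For fixed $j$, let continuous functions $h'\in\mathcal E_0$ decrease to $h_j$. Then $\MA(h')\to\MA(h_j)$ and $h'\MA(h')\to-\MA(h_j)$ weakly, and the total masses converge. So $\MA(h')$ concentrates on $\{h'\le-7/8\}$. By \eqref{Jmono} and Lemma \ref{smooth}, we find $\tilde h_j\in\Hc$ with $\tilde h_j\ge h_j-1/j$ and $\|\MA(\tilde h_j)\|\to0$, and measures $\tilde\nu_j\le c_j\MA(\tilde h_j)$, compactly supported in $\{\tilde h_j<-3/4\}$, such that
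\[
\tilde\nu_j\to\mu\ \text{weakly on }\bar\Omega,\qquad J(\mu,\tilde\nu_j)\to0 .
\]
For fixed $\delta$ and large $j$,
\[
\{\tilde h_j\le-2\delta\}\subset\{2h_j+\delta<\tilde h_j\}\subset\{h_j<-\delta/2\}.
\]
By the comparison principle, (2) gives
\begin{equation}\label{mixed}
c_j\int_{\{\tilde h_j\le-\delta\}}(dd^c\tilde h_j)^k\wedge\beta^{n-k}\to0\qquad\text{for all }\delta>0
\end{equation}
when $k=n-1$. The case of smaller $k$ follows by descending induction. Indeed, for $h\in\Hc$, integrating $\max(h,-\delta)-h$ by parts against $(dd^ch)^k\wedge\beta^{n-k}$ gives
\[
\delta\int_{\{h\le-2\delta\}}(dd^ch)^k\wedge\beta^{n-k}\le\|\rho\|_\infty\int_{\{h\le-\delta\}}(dd^ch)^{k+1}\wedge\beta^{n-k-1}.
\]

Fix $\f\in\Hc$ and $A\ge1$, and write $h,\nu,c$ for $\tilde h_j,\tilde\nu_j,c_j$. Let $\chi$ be smooth and convex, with $\chi(s)=s$ for $s\ge-1/4$ and $\chi(s)=s/2-1/4$ for $s\le-3/4$. Put $\psi=4A\chi(h)$ and $f=2Ah-A$, and choose $\zeta$ vanishing on $\supp\nu$. This defines wells $W_j$ of depth $A$ whose masses tend to $0$.

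Let $g=G_{\f+\psi}\nu$ and $R=T_{\f+\psi}-T_\f$. Since $L_{\f+\psi}(ch)\ge c\MA(h)\ge\nu$, we have $|g|\le c|h|\le2c$. Fix $\delta<1/4$. By Stokes' theorem and \eqref{mixed},
\[
\int_{\{h\le-\delta\}}|g|\,R\wedge\beta\le Cc\sum_{k=1}^{n-1}\int_{\{h\le-\delta\}}(dd^ch)^k\wedge\beta^{n-k}\to0 .
\]
Next, $R\wedge\beta\le CL_{\f+\psi}\psi$, with $C$ depending only on $\f$. Hence, with $\psi'=\max(\psi,-4A\delta)$,
\[
\int_{\{h>-\delta\}}|g|\,R\wedge\beta\le C\int|g|\,L_{\f+\psi}\psi'=C\int|\psi'|\,d\nu\le4CA\delta\|\nu\|.
\]
By \eqref{Theta}, $\int\Theta_j\,d\tilde\nu_j\to0$. Finally, let $q$ be continuous and psh with $\rho\le q\le\rho+\Theta_j+\zeta_j$. These functions are uniformly bounded, so uniformly in $q$,
\[
\int q\,d\mu\le\int q\,d\tilde\nu_j+o(1)\le\int(\rho+\Theta_j)\,d\tilde\nu_j+o(1)=\int\rho\,d\mu+o(1).
\]
This means that $\int\kappa_{\f,W_j}\,d\mu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
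If (1) and (2) hold, then $\mu_s=\MA(u)$ for some $u\in\F$, by Proposition \ref{crit} and Theorem \ref{main}. By (C2), $\mu_r=\MA(v)$ with $v\in\F$. So $\mu\le\MA(u+v)$, and (C3) applies.

Conversely, if \eqref{MA} is solvable, then $\mu_s=\MA(u)$ for some $u\in\F$ by (C3). Put $u_j=\max(u,-j)$. By (C2), $h_j=u_j/j$ is extremal, and (1) follows from (C1) and \eqref{Jmono}. For $0<\delta<1$, (C1) and (C2) give
\[
\int_{\{h_j<-\delta\}}T_{h_j}\wedge\beta\le j^{1-n}\int_{\{u<-\delta j\}}T_u\wedge\beta=o(j^{-n}),
\]
because $\int|u|\,T_u\wedge\beta=\int|\rho|\,d\mu_s<\infty$. Since $j^n\|\MA(h_j)\|\to\|\mu_s\|$, this is (2).
\end{proof}

\subsection{The $\sigma$-ideal}\label{ss:B}

\begin{proof}[Proof of Theorem B]
Suppose that \eqref{MA} is solvable and $\mu_s\ne0$. By Theorem A and Proposition \ref{crit}, $\mu_s$ is sinkable. For each of the countably many pairs $(\f,A)$, pass to a subsequence of wells along which $\kappa_{\f,W_j}\to0$ almost everywhere for $\mu_s$. Let $E$ be the set of points, in a Borel pluripolar set carrying $\mu_s$, at which all these sequences tend to $0$. Then $E$ carries $\mu_s$. By dominated convergence every measure carried by $E$ is sinkable, so $E\in\mathcal I$ by Theorem \ref{main}. The converse follows from (C2) and (C3), as above.

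A measure carried by a countable union of members of $\mathcal I$ is a countable sum of Monge-Amp\`ere measures. By (C3) we may group the terms so that it equals $\sum\MA(u_i)$ with $\sum\|\MA(u_i)\|^{1/n}<\infty$. Then $\sum u_i\in\F$ by (C1), and this function is a subsolution. So $\mathcal I$ is a $\sigma$-ideal.
\end{proof}

\subsection{Examples and an obstruction}\label{ss:C}

\begin{proof}[Proof of Theorem C (i)]
By \cite{Col90} and Richberg's theorem, $X=\{\psi_0=-\infty\}$ for a psh function $\psi_0$ that is smooth off $X$. We may take $\psi_0$ to be a multiple of $\rho$ near $\partial\Omega$. Fix $\f\in\Hc$ and $A\ge1$. Let $\psi_j$ be a regularized maximum of $\psi_0/j$ and $f=-A$, and let $\zeta_j$ vanish on $X$. These are wells whose masses tend to $0$, and $\kappa_{\f,W_j}\le\Theta_j$ on $X$.

Put $g_j=G_{\f+\psi_j}\mu$. By \eqref{rho}, the currents $|g_j|T_{\f+\psi_j}$ have bounded mass. Along a subsequence, $g_j$ converges smoothly on $\bar\Omega\setminus X$ to an $L_\f$-harmonic function $g\le0$. The set $X$ is removable, so $g=G_\f\mu'$ for a measure $\mu'$ on $X$. Along a further subsequence the currents converge to $|g|T_\f+R$, where $R\ge0$ is supported on $X$. For test functions $q$ we obtain
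\[
\int q\,d(\mu'-\mu)=\int R\wedge dd^cq .
\]
Maximality forces $\mu'=\mu$, and taking $q=\rho$ near $X$ gives $R=0$. The right side of \eqref{Theta} therefore tends to $0$, so $\mu$ is sinkable.

In the two special cases, every continuous function on $X$ is a uniform limit of smooth psh functions defined near $X$. One uses locally constant functions in the first case, and adds a large multiple of the squared distance to the submanifold in the second. Hence every measure on $X$ is maximal.
\end{proof}

\begin{proof}[Proof of Theorem C (ii)]
Suppose the assertion fails. By (C3) we may work in the unit polydisc $\Delta$, with $V=\{z_n=0\}$ and $u\in\F(\Delta)$. We may also assume that $\mu=\MA(u)\ne0$ is compactly supported in $V\cap\{|z_k|<r,\ k<n\}$ for some $r<1$, and vanishes on pluripolar subsets of $V$. Put $u_j=\max(u,-j)$ and $\nu_j=\MA(u_j)$.

The Monge-Amp\`ere measure of
\[
h_s=\max\Big(\frac{\log|z_n|}s,\ \max_{k<n}\frac{\log|z_k|}{|\log r|},\ -1\Big)
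\]
is $C/s$ times Haar measure on the torus $\{|z_n|=e^{-s},\ |z_k|=r\}$. By \cite{Blo06}, $|u|^{n/2}\in W^{1,2}_{\rm loc}$. Its mean over $\{|z_n|=e^{-s},\ |z_k|<r\}$ is therefore $o(s^{1/2})$, and so the mean of $|u|$ on the torus is $o(s^{1/n})$. Integration by parts and (C1) give
\[
\Big(\int|h_s|\,d\nu_j\Big)^n\le(j\|\mu\|)^{n-1}\int|u|\MA(h_s)=j^{n-1}o(s^{1/n-1}).
\]
Since $\nu_j\to\mu$, we can choose $s_j=o(j^n)$ such that $\nu_j(\{|z_n|\le e^{-s_j}\})\to0$.

Let $w_j,w_j'\in\F$ have as Monge-Amp\`ere measures the restrictions of $\nu_j$ to $\{|z_n|>e^{-s_j}\}$ and to its complement. Then $w_j+w_j'\le u_j\le w_j$, and $\int|w_j'|\,d\nu_j=o(j)$ by (C1). Hence
\[
\int|w_j|\,d\mu\ge\int|w_j|\,d\nu_j\ge j\|\mu\|-o(j),
\]
so $w_j/j\to-1$ in $L^1(\mu)$. On the other hand, integration by parts gives
\[
\int_V|w_j|(dd^cw_j)^{n-1}\le\int-\log|z_n|\,\MA(w_j)\le s_j\|\mu\|=o(j^n),
\]
and the same bound holds for approximants of $w_j$ in $\mathcal E_0$. By the comparison principle on $V$, the capacity in $V$ of $\{w_j<-j/2\}$ tends to $0$. So does its $\mu$-measure, which is a contradiction.
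\end{proof}

\end{document}
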